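\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The Keller--Segel particle system]{The 2-D Keller--Segel particle
system: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattiaux and P\'ed\`eches on the planar
Keller--Segel particle system: weak existence, uniqueness in law, the strong
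Markov property and symmetry for weak attraction, and breakdown from the
critical value on. The proof rests on It\^o's formula for four explicit
families of functions, weak compactness and Girsanov's theorem. It uses neither
Dirichlet forms nor excursions.
\end{abstract}

\maketitle

\section{Introduction and main result.}

The parabolic-elliptic Keller--Segel equation describes cells which diffuse in
the plane and attract one another through a chemical signal. For a probability
density $f_t$ and a sensitivity $\chi>0$ it reads
\begin{equation}\label{eqKS}
\partial_t f_t=\Delta f_t+\chi\,\nabla\cdot\big((K*f_t)\,f_t\big),
\qquad K(z)=\frac{z}{|z|^2},\quad K(0)=0 .
\end{equation}
The value $\chi=4$ is critical. For initial data with finite entropy and second
moment, there is a global solution if $\chi<4$, and blow-up occurs if $\chi>4$,
see \cite{BDP}.

Seen as a nonlinear Fokker--Planck equation, \eqref{eqKS} says that a typical
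cell is a Brownian particle with drift $-\chi K*f_t$. Replacing $f_t$ by the
empirical measure of $N$ cells leads to the system
\begin{equation}\label{eqsys}
dX^i_t=\sqrt2\,dB^i_t-\frac\chi N\sum_{j\ne i}K(X^i_t-X^j_t)\,dt,
\qquad i=1,\dots,N,
\end{equation}
where the $B^i$ are independent planar Brownian motions. Pairs of particles do
collide \cite[Proposition 4]{FJ}, so the singularity of $K$ has to be faced.

Fournier and Jourdain \cite{FJ} built weak solutions by approximation, for
independent initial positions without atoms. They also proved uniqueness in law
for two particles, by following the polar angle of $X^1-X^2$ along its
excursions away from $0$. Cattiaux and P\'ed\`eches \cite{CP} used a Dirichlet
form to obtain a symmetric diffusion from quasi-every point, identified it as a
solution, and removed the exceptional set with the two-particle result of
\cite{FJ}. The Dirichlet form approach was carried up to blow-up by Fournier and
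Tardy \cite{FT}. Recently Tardy \cite{T26} proved well-posedness up to blow-up
from every starting point, under mild conditions on $(N,\chi)$, with the drift
understood as a principal value. His proof combines an excursion decomposition,
the ergodicity of a particle system on a sphere, and Dirichlet forms. It covers
far more values of $\chi$ than we do.

The purpose of this note is a direct proof of the main theorem of \cite{CP}.
Solutions and their lifetimes are defined in Definition \ref{defsol}.

\begin{theorem}\label{thmmain}
Let $M\subset(\R^2)^N$ be the open set of configurations in which $x^i=x^j$
holds for at most one pair $i<j$.
\begin{itemize}
\item[(i)] Let $N\ge3$ and $\chi\le4\big(1-\frac1{N-1}\big)$. From every
$x\in M$, the system \eqref{eqsys} has a non-explosive solution, unique in law.
This solution stays in $M$ and is strong Markov. The $\sigma$-finite measure
\[
\mu(dx)=\prod_{i<j}|x^i-x^j|^{-\chi/N}\,dx
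\]
is symmetric and invariant for it.
\item[(ii)] Let $N\ge2$ and $\chi>4$. Every solution has an almost surely
finite lifetime, so there is no global solution.
\item[(iii)] Let $N\ge2$ and $\chi=4$. Almost surely, either the lifetime is
finite or the $N$ particles are glued together from some finite time on.
\end{itemize}
\end{theorem}

In \cite{CP}, part (i) is stated for $N\ge4$ and with a strict inequality. The
remaining cases come at no cost.

Two observations make the proof short. First, for a single attracting pair the
backward equation has explicit bounded solutions, a Gaussian times
$r^{\gamma}e^{\ii n\theta}$, and they are numerous enough to determine a law.
Because the force is attractive they are Lipschitz at the collision, so they
give martingales along \emph{every} solution (Lemma \ref{lempair}). This
replaces the study of the angle. Second, a continuous particle cannot travel
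far without entering a region that was initially empty, and such an entry is
detected by a symmetric function of the particles, on which the drift acts
boundedly. The regularized systems are therefore tight, without any information
on collisions (Lemma \ref{lemtight}). So we handle continuous paths defined for
all times from the outset, one logarithm rules out all the bad collisions, and
symmetry is inherited from the regularized systems.

The other ingredients are known, and we prove them in the form we need. The
Bessel-type computation of Section \ref{secdisp} and the thresholds it gives are
in \cite{FJ,CP}. The use of a logarithm is McKean's argument \cite{McK}. Lemma
\ref{lemint} is a version of an estimate of \cite{FJ}. Symmetrizing the drift is
classical for \eqref{eqKS}, and gives tightness of empirical measures in
\cite{T22}. Separation of variables in polar coordinates is of course classical
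too. The reduction to one pair by Girsanov's theorem comes from \cite{CP}, and
the localization is that of Stroock and Varadhan \cite{SV}. Only textbook
results are used without proof.

\section{Collisions in the system \eqref{eqsys}.}

Throughout, $a=\chi/N$ and
\[
b^i(x)=-a\sum_{j\ne i}K(x^i-x^j),\qquad L=\Delta+b\cdot\nabla .
\]
The letter $C$ denotes constants which may change from line to line.

\begin{definition}\label{defsol}
A solution from $x$ consists of a filtered probability space carrying a
$2N$-dimensional Brownian motion $B$, a predictable time $\zeta\in(0,\infty]$,
called the lifetime, and a continuous adapted process $(X_t)_{t<\zeta}$ such
that almost surely, for all $t<\zeta$,
\[
\int_0^t|b(X_s)|\,ds<\infty\qquad\text{and}\qquad
X_t=x+\sqrt2\,B_t+\int_0^tb(X_s)\,ds .
\]
It is global, or non-explosive, if $\zeta=\infty$ almost surely. The same words
are used for other drifts.
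\end{definition}

The first coordinate of $X^i-X^j$ is a continuous semimartingale with bracket
$4t$. By the occupation times formula \cite[Chapter VI]{RY}, \emph{a solution
spends zero time in the set where two particles coincide}. In It\^o's formula it
is therefore enough to compute the generator off this set, and the value given
to $K(0)$ plays no role.

\subsection{The dispersion of clusters.}\label{secdisp}
Fix a partition $\pi$ of $\{1,\dots,N\}$. Let $\Pi$ be the orthogonal projection
of $\R^{2N}$ which subtracts from each $x^i$ the barycenter of its block, and
let $R(x)=|\Pi x|^2$. Write $b=b_{\rm in}+b_{\rm out}$, separating the
interactions inside blocks from those between blocks. We have
$\nabla R=2\Pi x$ and $\Delta R=4\sum_{I\in\pi}(|I|-1)$. Off collisions,
\[
\Pi x\cdot b_{\rm in}(x)
=-a\sum_{I\in\pi}\ \sum_{i<j\text{ in }I}(x^i-x^j)\cdot K(x^i-x^j)
=-a\sum_{I\in\pi}\binom{|I|}2 .
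\]
Setting $\delta(k)=(k-1)(2-ak/2)$ and $\delta_\pi=\sum_{I\in\pi}\delta(|I|)$, we
obtain
\begin{equation}\label{eqR}
LR=2\delta_\pi+2\,\Pi x\cdot b_{\rm out},\qquad |\nabla R|^2=4R .
\end{equation}

\subsection{The case $\chi\ge4$: proof of (ii) and (iii).}
Take the partition with a single block. Then $b_{\rm out}=0$, and along any
solution
\[
dR(X_t)=2\sqrt2\,\Pi X_t\cdot dB_t-(N-1)(\chi-4)\,dt .
\]
If $\chi>4$, we take expectations at localizing times increasing to $\zeta$.
Since $R\ge0$, this gives $(N-1)(\chi-4)\,\E\zeta\le R(x)$, which proves (ii).

If $\chi=4$, then $R(X)$ is a nonnegative local martingale on $[0,\zeta)$, so it
stays at $0$ after its first zero $T$. By \eqref{eqR}, $L\sqrt R=-1/\sqrt R$ and
$|\nabla\sqrt R|=1$. Hence, for some real Brownian motion $W$,
\[
0<\sqrt{R(X_t)}\le\sqrt{R(x)}+\sqrt2\,W_t\qquad\text{for }t<T\wedge\zeta .
\]
As $W$ is unbounded below, $T\wedge\zeta<\infty$ almost surely. This proves
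(iii). (In the sense of Definition \ref{defsol} glued particles no longer solve
the equation, so in fact $\zeta\le T$. The bound on $T\wedge\zeta$ uses the
equation only before $T$, and holds whatever one decides to do with glued
particles.)

\subsection{Solutions do not leave $M$.}
From now on we assume
\begin{equation}\label{eqH}
N\ge3\ \text{ and }\ \chi\le4\Big(1-\frac1{N-1}\Big),
\qquad\text{or}\qquad N=2\ \text{ and }\ a<1 .
\end{equation}
The second case, in which $M=\R^4$, will serve as a tool. In the first case
\[
a\le\frac{4(N-2)}{N(N-1)}\le\frac23 ,
\]
the last inequality being $(N-3)(N-4)\ge0$. So $a<1$ in both cases.

\begin{lemma}\label{lemM}
Let $X$ be a solution with values in $M$. The event that $\zeta<\infty$ and
$X_t$ converges to a point outside $M$ as $t\uparrow\zeta$ has probability zero.
Consequently, every solution started in $M$ stays in $M$.
\end{lemma}

\begin{proof}
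We may assume $N\ge3$. We have $\delta(1)=0$, $\delta(2)=2-a\ge1$,
$\delta(3)=4-3a\ge2$ and $\delta(N)=(N-1)(4-\chi)/2\ge2$. By concavity,
$\delta(k)\ge2$ for $3\le k\le N$.

The \emph{pattern} of a configuration is its partition into groups of coinciding
particles. Fix one of the finitely many patterns $\pi$ of points outside $M$. It
has a block of size at least $3$ or two blocks of size $2$. Thus
$\delta_\pi\ge2$, and $R>0$ on $M$. By \eqref{eqR}, for $t<\zeta$,
\begin{equation}\label{eqlog}
\log R(X_t)=\log R(X_0)+S_t+\int_0^tg(X_s)\,ds,\qquad
g=\frac{2\delta_\pi-4+2\,\Pi x\cdot b_{\rm out}}{R},
\end{equation}
where $S$ is a continuous local martingale on $[0,\zeta)$.

Let $y$ have pattern $\pi$. On a small ball around $y$ the field $b_{\rm out}$
is Lipschitz, and $x\mapsto x-\Pi x$ maps this ball into itself. In the
configuration $x-\Pi x$ the particles of a block coincide, so they feel the same
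outer force, that is, $\Pi\,b_{\rm out}(x-\Pi x)=0$. On the ball we therefore
have
\[
|\Pi x\cdot b_{\rm out}(x)|
=\big|\Pi x\cdot\big(b_{\rm out}(x)-b_{\rm out}(x-\Pi x)\big)\big|\le C R(x),
\]
so $g$ is bounded below near $y$. If $\zeta<\infty$ and $X_t$ tends to such a
point $y$, then $\log R(X_t)\to-\infty$, and \eqref{eqlog} forces
$S_t\to-\infty$. This has probability zero, since $S$ is a time-changed Brownian
motion.

For the last assertion, apply the first one to the solution killed when it
leaves $M$.
\end{proof}

\section{Construction of the solution.}

\subsection{Weak existence.}
For $0<\eps\le1$ put
\[
\rho_{ij}=\big(|x^i-x^j|^2+\eps^2\big)^{1/2},\qquad
\rho_\eps=\min_{i<j}\rho_{ij},\qquad
m_\eps=\prod_{i<j}\rho_{ij}^{-a},
\]
and let $b_\eps=\nabla\log m_\eps$, that is,
$b^i_\eps=-a\sum_{j\ne i}(x^i-x^j)/\rho_{ij}^2$. This drift is bounded and
Lipschitz. Let $\PP^\eps_x$ be the law on $C([0,\infty),\R^{2N})$ of the
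diffusion with generator $L_\eps=\Delta+b_\eps\cdot\nabla$ started at $x$.

\begin{lemma}\label{lemtight}
For every $x$, the family $(\PP^\eps_x)_{0<\eps\le1}$ is tight.
\end{lemma}

\begin{proof}
Fix a smooth $\psi:\R^2\to[0,1]$ which vanishes at $0$ and equals $1$ outside
the open unit disc. Given $x$ and $r>0$, set
\[
\varphi(z)=\prod_j\psi\Big(\frac{z-x^j}r\Big),\qquad
\Phi(y)=\sum_i\varphi(y^i).
\]
Then $\Phi(x)=0$ and $|\nabla^2\varphi|\le C/r^2$, so that
\[
|L_\eps\Phi(y)|=\Big|\sum_i\Delta\varphi(y^i)
-a\sum_{i<j}\frac{(\nabla\varphi(y^i)-\nabla\varphi(y^j))\cdot(y^i-y^j)}
{|y^i-y^j|^2+\eps^2}\Big|\le\frac C{r^2}.
\]
Let $O$ be the union of the $N$ open discs of radius $r$ centered at the $x^j$,
and let $\sigma$ be the first time a particle leaves $O$. Since $\varphi=1$
outside $O$,
\[
\PP^\eps_x(\sigma\le h)\le\E^\eps_x\,\Phi(X_{\sigma\wedge h})\le Ch/r^2 .
\]
Before $\sigma$ each particle remains in one connected component of $O$, whose
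diameter is at most $2Nr$. After rescaling $r$ we get, with $C$ independent of
$x,\eps,r,h$,
\[
\PP^\eps_x\Big(\sup_{t\le h}|X_t-x|\ge r\Big)\le Ch/r^2 .
\]
By the strong Markov property, the probability of moving by $2r$ within time $h$
is at most $(Ch/r^2)^2$. So the probability of such a move on one of the
intervals $[kh,(k+1)h]$, $0\le k\le T/h$, is at most $(1+T/h)(Ch/r^2)^2$. This
tends to $0$ with $h$, uniformly in $\eps$, which is the modulus of continuity
criterion for tightness \cite[Theorem 7.3]{Bil}.
\end{proof}

Fix $\alpha\in(a,1)$ and let $p=2-\alpha>1$.

\begin{lemma}\label{lemint}
Let $U$ be open with compact closure in $M$, and let $\tau_U$ be its exit time.
There is a constant $C$, independent of $\eps$, $x$ and $t$, such that
\[
\E^\eps_x\int_0^{t\wedge\tau_U}\rho_\eps(X_s)^{-p}\,ds\le C(1+t).
\]
\end{lemma}

\begin{proof}
As a function of $z=x^i-x^j$, $\rho_{ij}^\alpha$ has gradient
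$\alpha\rho_{ij}^{-p}z$ and Laplacian at least $\alpha^2\rho_{ij}^{-p}$. Hence
\[
L_\eps\,\rho_{ij}^\alpha\ge2\alpha(\alpha-a)\,\rho_{ij}^{-p}
-C\sum_{\{k,l\}\ne\{i,j\}}\rho_{ij}^{\alpha-1}\rho_{kl}^{-1}.
\]
On $U$, the larger of $\rho_{ij}$ and $\rho_{kl}$ is bounded away from $0$ and
$\rho_\eps$ is bounded above, so each term of the sum is at most $C/\rho_\eps$.
As $p>1$, the function $F=\sum_{i<j}\rho_{ij}^\alpha$ satisfies
\[
L_\eps F\ge2\alpha(\alpha-a)\rho_\eps^{-p}-C\rho_\eps^{-1}
\ge\alpha(\alpha-a)\rho_\eps^{-p}-C\qquad\text{on }U .
\]
Since $F$ is bounded on $\overline U$ uniformly in $\eps$, It\^o's formula gives
the result.
\end{proof}

\begin{proposition}\label{propex}
For $x\in M$, every limit point of $\PP^\eps_x$ as $\eps\to0$ is the law of a
global solution from $x$. In particular such a solution exists.
\end{proposition}

\begin{proof}
Let $\PP^{\eps_n}_x$ converge, with $\eps_n\to0$. By Skorokhod's representation
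theorem, after extracting a subsequence, we may assume that
\begin{equation}\label{eqn}
X^n_t=x+\sqrt2\,B^n_t+\int_0^tb_{\eps_n}(X^n_s)\,ds
\end{equation}
and that $(X^n,B^n)\to(X,B)$ almost surely, locally uniformly in time. The
increments of $B^n$ after time $s$ are independent of $(X^n,B^n)$ up to time
$s$. This passes to the limit, so $B$ is a Brownian motion in the filtration of
$(X,B)$. Let $\zeta$ be the exit time of $X$ from $M$.

Exhaust $M$ by increasing open sets $U_k$ with compact closure in $M$. By Lemma
\ref{lemint} and Fatou's lemma, almost surely, for every $k$,
\[
\liminf_n\int_0^{k\wedge\tau_{U_k}(X^n)}\rho_{\eps_n}(X^n_s)^{-p}\,ds<\infty .
\]
Fix such an outcome and $t<\zeta$. Choose $k>t$ with $X([0,t])\subset U_k$. Then
$\tau_{U_k}(X^n)>t$ for large $n$. So, along a subsequence depending on the
outcome, $1/\rho_{\eps_n}(X^n)$ is bounded in $L^p(0,t)$. By Fatou's lemma
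again, $X_s$ has no collision for almost every $s\le t$, and for these $s$ we
have $b_{\eps_n}(X^n_s)\to b(X_s)$. Since $|b_\eps|\le C/\rho_\eps$ and $p>1$,
this convergence holds in $L^1(0,t)$ along the subsequence. Passing to the limit
in \eqref{eqn}, we see that $X$ is a solution on $[0,\zeta)$.

Finally, $X$ is continuous on $[0,\infty)$. If $\zeta$ is finite, $X_t$
converges to $X_\zeta\notin M$ as $t\uparrow\zeta$. Lemma \ref{lemM} shows that
$\zeta=\infty$ almost surely.
\end{proof}

\subsection{Uniqueness in law.}
We begin with the system in which only the first two particles interact. Its
drift is
\[
b_0(x)=\big(-aK(x^1-x^2),\ aK(x^1-x^2),\ 0,\dots,0\big).
\]

\begin{lemma}\label{lempair}
Let $N\ge2$ and $0<a<1$. From every $x\in\R^{2N}$, the equation with drift $b_0$
has a global solution, unique in law. Its law $\QQ_x$ is measurable in $x$.
\end{lemma}

\begin{proof}
We use the orthogonal change of variables
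\[
\frac{x^1-x^2}{\sqrt2}=re^{\ii\theta},\qquad
y=\Big(\frac{x^1+x^2}{\sqrt2},x^3,\dots,x^N\Big).
\]
On $\{r>0\}$ we have $|b_0|=a/r$, and the generator is
\[
L_0=\partial_r^2+\frac{1-a}r\,\partial_r+\frac1{r^2}\,\partial_\theta^2+\Delta_y .
\]
For $n\in\mathbb Z$ choose a root $\gamma$ of $\gamma^2-a\gamma=n^2$, namely
\[
\gamma=0\ \text{ if }n=0,\qquad
\gamma=\frac a2+\sqrt{\frac{a^2}4+n^2}>1\ \text{ if }n\ne0 ,
\]
and let $\nu=2-a+2\gamma$. Then
\[
L_0\big(r^\gamma e^{\ii n\theta}g(r)\big)
=r^\gamma e^{\ii n\theta}\Big(g''+\frac{\nu-1}r\,g'\Big),
\]
where the bracket is the radial Laplacian in dimension $\nu$. The usual Gaussian
solution of the heat equation now shows that, for $\lambda>0$ and
$\xi\in\R^{2N-2}$,
\begin{equation}\label{equ}
u_t=\frac{r^\gamma e^{\ii n\theta}}{(1+4\lambda t)^{\nu/2}}\,
\exp\Big(-\frac{\lambda r^2}{1+4\lambda t}+\ii\,\xi\cdot y-|\xi|^2t\Big)
\end{equation}
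satisfies $\partial_tu=L_0u$ on $\{r>0\}$. Both $u$ and $\nabla u$ are bounded
on bounded time intervals.

Let $X$ be any global solution and $r_s=r(X_s)$. As before, $r_s>0$ for almost
every $s$, and $\int_0^tds/r_s<\infty$ by the definition of a solution. We claim
that
\begin{equation}\label{eqmart}
\E\big[u_0(X_t)\,\big|\,\F_s\big]=u_{t-s}(X_s),\qquad s\le t .
\end{equation}
For $n=0$ the function $u$ is smooth, and this is It\^o's formula. For $n\ne0$
we have $|u|\le Cr$. Let $\eta_k=\eta(kr)$, where $\eta$ is smooth, equal to $0$
on $[0,1]$ and to $1$ on $[2,\infty)$. The function $\eta_ku$ is smooth, its
gradient converges boundedly to $\one_{r>0}\nabla u$, and
\[
\big|(L_0-\partial_t)(\eta_ku)\big|
=\big|2\nabla\eta_k\cdot\nabla u+u\,L_0\eta_k\big|
\le\frac Cr\,\one_{0<r\le2/k}.
\]
Apply It\^o's formula to $s\mapsto(\eta_ku_{t-s})(X_s)$ and let $k\to\infty$.
The drift term tends to $0$ by dominated convergence, and the stochastic
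integral converges in $L^2$. Thus $u_{t-s}(X_s)$ is a martingale in $s$, which
is \eqref{eqmart}.

The functions $u_0=r^\gamma e^{-\lambda r^2}e^{\ii n\theta+\ii\xi\cdot y}$
determine finite signed measures. Indeed, suppose that they all have zero
integral against $\kappa$. By injectivity of the Laplace transform in the
variable $r^2$, the image of the measure
$r^\gamma e^{-r^2}e^{\ii n\theta+\ii\xi\cdot y}\kappa$ under $r$ vanishes for
all $n$ and $\xi$. Fourier uniqueness in $(\theta,y)$ gives $\kappa=0$ on
$\{r>0\}$, and the case $n=0$ gives $\kappa=0$ on $\{r=0\}$. Therefore, for
$s_1<\dots<s_k<t$, formula \eqref{eqmart} determines the law of
$(X_{s_1},\dots,X_{s_k},X_t)$ from that of $(X_{s_1},\dots,X_{s_k})$. Uniqueness
follows by induction on $k$.

For $N=2$, a solution exists by Proposition \ref{propex}. By uniqueness its law
is $\lim_{\eps\to0}\PP^\eps_x$, which is measurable in $x$. For larger $N$, keep
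the same $a$ and add $N-2$ independent Brownian particles.
\end{proof}

To pass to $N$ interacting particles we use two standard operations, for the
drift $b$ or $b_0$ and a finite stopping time $\sigma$.
\begin{itemize}
\item \emph{Conditioning.} If $X$ is a global solution, then almost surely the
conditional law of $X_{\sigma+\cdot}$ given $\F_\sigma$ is that of a global
solution from $X_\sigma$.
\item \emph{Pasting.} Suppose that $X$ solves the equation on $[0,\sigma]$, and
continue it from $X_\sigma$ according to a measurable family of laws of global
solutions. The result is a global solution.
\end{itemize}
These follow from \cite[Theorems 1.2.10 and 6.1.2]{SV} and need no bound on the
drift. Indeed, once the drift is integrable along the path, $B$ is an additive
functional of $X$. To be a solution then means that the processes
$\exp(\ii\xi\cdot B_t+|\xi|^2t/2)$ with $\xi$ rational, which are bounded on
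bounded time intervals, are martingales.

\begin{proposition}\label{propuniq}
Let $N\ge3$. Two global solutions of \eqref{eqsys} from the same $x\in M$ have
the same law.
\end{proposition}

\begin{proof}
We work on the canonical path space. Let $\ell(x)$ be the second smallest of the
distances $|x^i-x^j|$, $i<j$, counted with multiplicity. The function $\ell$ is
continuous and $M=\{\ell>0\}$. Set
\[
\tau=1\wedge\inf\{t:\ |X_t-X_0|\ge\ell(X_0)/4\}.
\]
Let $\PP$ be the law of a global solution from $x$, and label the particles so
that $\{1,2\}$ is a closest pair in $x$. Up to time $\tau$ all other pairs are
at distance at least $\ell(x)/2$, so $c_s=(b-b_0)(X_s)$ is bounded. By
Girsanov's theorem,
\[
\widetilde B_t=B_t+\frac1{\sqrt2}\int_0^{t\wedge\tau}c_s\,ds
\]
is a Brownian motion under the equivalent probability
\[
\widetilde\PP=\exp\Big(-\frac1{\sqrt2}\int_0^\tau c_s\cdot dB_s
-\frac14\int_0^\tau|c_s|^2ds\Big)\,\PP .
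\]
Under $\widetilde\PP$, the process $X$ solves the equation with drift $b_0$ on
$[0,\tau]$. Pasting $\QQ_{X_\tau}$ at time $\tau$ and applying Lemma
\ref{lempair}, we find $\widetilde\PP=\QQ_x$ on $\F_\tau$. Hence
\[
\PP=\exp\Big(\frac1{\sqrt2}\int_0^\tau c_s\cdot d\widetilde B_s
-\frac14\int_0^\tau|c_s|^2ds\Big)\,\QQ_x\qquad\text{on }\F_\tau .
\]
On $[0,\tau]$ we have $\sqrt2\,\widetilde B_t=X_t-x-\int_0^tb_0(X_s)\,ds$, so the
right-hand side does not depend on $\PP$. All solutions from $x$ thus agree on
$\F_\tau$.

Now let $\tau_0=0$ and $\tau_{k+1}=\tau_k+\tau(X_{\tau_k+\cdot})$. Solutions
stay in $M$ by Lemma \ref{lemM}. By conditioning and induction, all solutions
from $x$ agree on $\F_{\tau_k}$ for every $k$. It remains to see that
$\tau_k\to\infty$ along every continuous path in $M$. If $\tau_k\to T<\infty$,
then $|X_{\tau_{k+1}}-X_{\tau_k}|=\ell(X_{\tau_k})/4$ for large $k$. This is
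impossible, as the left side tends to $0$ and the right side to $\ell(X_T)/4>0$.
\end{proof}

\subsection{Markov property and symmetry: end of the proof of (i).}
By Propositions \ref{propex} and \ref{propuniq} and Lemma \ref{lemM}, from each
$x\in M$ there is exactly one law $\PP_x$ of a global solution, and it is
carried by paths in $M$. Moreover $\PP_x=\lim_{\eps\to0}\PP^\eps_x$, so $\PP_x$
is measurable in $x$. By conditioning and uniqueness, the law of
$X_{\sigma+\cdot}$ given $\F_\sigma$ is $\PP_{X_\sigma}$ for every finite
stopping time $\sigma$. This is the strong Markov property.

Let $P_t$ and $P^\eps_t$ be the semigroups of $(\PP_x)$ and $(\PP_x^\eps)$. The
smooth gradient diffusion $P^\eps_t$ is symmetric with respect to $m_\eps\,dx$.
Indeed, by Girsanov's theorem and It\^o's formula, the measure
$\int\PP^\eps_x\,m_\eps(x)\,dx$ has on $[0,t]$ the density
\[
\sqrt{m_\eps(X_0)\,m_\eps(X_t)}\,
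\exp\Big(-\int_0^t\frac{\Delta\sqrt{m_\eps}}{\sqrt{m_\eps}}(X_s)\,ds\Big)
\]
with respect to $\sqrt2$ times a Brownian motion started from Lebesgue measure,
and both the density and the reference measure are invariant under time
reversal. So, for $f,g\in C_c(M)$,
\[
\int f\,(P^\eps_tg)\,m_\eps\,dx=\int g\,(P^\eps_tf)\,m_\eps\,dx .
\]
As $\eps\downarrow0$, $m_\eps$ increases to the density of $\mu$. On a compact
subset of $M$ this density is at most $C\sum_{i<j}|x^i-x^j|^{-a}$, which is
integrable there. Thus $\mu$ is a Radon measure on $M$, and dominated
convergence gives
\[
\int f\,P_tg\,d\mu=\int g\,P_tf\,d\mu .
\]
This is the symmetry of $\mu$. Letting $g\uparrow1$ with $f\ge0$ and using
$P_t1=1$, we get $\int P_tf\,d\mu=\int f\,d\mu$, so $\mu$ is invariant. Theorem
\ref{thmmain} is proved. \qed

\begin{remark}
In case (i) no solution explodes, even if it is not assumed to be global. Let
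$X$ be a solution from $x\in M$ with lifetime $\zeta$. Pasting $\PP_{X_\sigma}$
at a bounded stopping time $\sigma<\zeta$ gives a process with law $\PP_x$. So,
for $U$ open with compact closure in $M$, the probability that $X$ leaves $U$
before $\zeta\wedge t$ is at most $\PP_x(\tau_U<t)$. This tends to $0$ as
$U\uparrow M$.
\end{remark}

\begin{remark}
The sign of the interaction is what makes Lemma \ref{lempair} easy. Attraction
gives $\gamma>1$ for $n\ne0$, so that cutting out the collision costs only a
multiple of $\int\one_{0<r_s\le2/k}\,ds/r_s$, and the integrability of $1/r_s$
is part of what it means to be a solution. The method relies on all collisions
being binary. For $\chi>4(1-\frac1{N-1})$ larger collisions occur \cite{FJ}, and
we refer to \cite{T26} for that range.
\end{remark}

\end{document}
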